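\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Linearity and Low-Degree Testing\\ in the Presence of Online Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study testing of functions $f\colon\F_2^n\to\F_2$ against an adversary that erases or corrupts $t$ values after every query. We show that linearity can be $\eps$-tested if and only if $t$ is, up to a constant factor, at most $2^n\min\{\eps^2,1/n\}$, and that $\Theta(1/\eps+\log t)$ queries are necessary and sufficient in this whole range. For polynomials of degree at most $d$, with $n\ge 17d/4$, the threshold is $\Theta\big(2^n\min\{\eps^2,1/\binom{n}{\le d}\}\big)$. For constant $\eps$ and all $t\ge 2^d$ below the threshold, the query complexity is $\Theta\big(\binom{k}{\le d}\big)$, where $k$ is the least integer with $2^k\ge t\binom{k}{\le d}$. The implied constants do not depend on $d$, whereas the best previous bounds were a factor $2^{\Theta(d)}$ apart. We also show that one erasure per query already raises the query complexity from $\Theta(2^d)$ to $\Omega(4^d/\sqrt d)$. Our tester works even when a constant fraction of its answers are manipulated. Our lower bounds come from a Maker--Breaker game on a matroid.
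\end{abstract}

\section{Introduction}

We study how much interference a tester for linearity, or more generally for low degree, can withstand, and how many queries this costs. The setting is the online-erasure model of Kalemaj, Raskhodnikova, and Varma~\cite{KRV}. An algorithm queries an unknown function $f\colon\F_2^n\to\F_2$. Each time a query has been answered, an adversary may replace up to $t\ge1$ values of $f$ by the symbol $\perp$. The adversary knows $f$, the algorithm, and the queries made so far. It does not know the coins that the algorithm has yet to toss.

The distance between two functions is the fraction of points on which they differ, and $f$ is \emph{$\eps$-far} from a property $\cP$ if its distance from every member of $\cP$ is at least $\eps$. A \emph{$t$-online-erasure-resilient $\eps$-tester} accepts every $f\in\cP$ and rejects every $\eps$-far $f$, each with probability at least $2/3$ against every such adversary. It has \emph{1-sided error} if it never rejects a member of $\cP$.

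Two stronger adversaries have been considered. A \emph{corrupting} adversary~\cite{KRV} writes false values instead of $\perp$. A \emph{budget-managing} adversary~\cite{BKMR} may save unused manipulations for later. Our tester works against all of these, because it relies on a single guarantee: the $i$-th query is answered from a table that differs from $f$ in at most $(i-1)t$ places. Our lower bounds hold against the original erasing adversary. They carry over to corruptions, since a corruption-resilient tester can handle erasures by reading $\perp$ as $0$.

For $d\ge1$, let $\cP_d$ be the set of polynomials of degree at most $d$, and let $\cP_d^0$ be the set of those without a constant term. Linearity and quadraticity, as defined in~\cite{KRV}, are $\cP_1^0$ and $\cP_2^0$. \emph{Throughout, $\cP$ stands for either $\cP_d$ or $\cP_d^0$.} We write
\[
D(k)=\binom{k}{\le d}=\sum_{i=0}^d\binom ki
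\]
for the dimension of $\cP_d$ in $k$ variables. Logarithms are in base 2. Constants hidden by $O$, $\Omega$ and $\Theta$ are absolute; in particular, they do not depend on $d$. Without an adversary, testing $\cP_d$ takes $\Theta(1/\eps+2^d)$ queries~\cite{BLR,AKKLR,BKSSZ}.

\paragraph{Comparison to previous work.}
The main theorem of~\cite{KRV} is a linearity tester that makes $O(\min\{\frac1\eps\log\frac t\eps,\frac t\eps\})$ queries and works for $t=O(\eps^{5/4}2^{n/4})$. That paper also proves that more than $\log t$ queries are needed. Ben-Eliezer, Kelman, Meir, and Raskhodnikova~\cite{BKMR} obtained the optimal bound $O(1/\eps+\log t)$ for $t$ up to roughly $2^{n/2}$. Arora, Kelman, and Meir~\cite{AKM} extended it to $t=O(2^n\min\{\eps^2,1/n^2\})$, and showed that testing is impossible for $t\ge20\eps^22^n$. The homomorphism testers of Kelman, Meir, Nayak, and Raskhodnikova~\cite{KMNR} have the same range on $\F_2^n$. For constant $\eps$, these results leave open a factor of $n^2$ in the largest tolerable $t$.

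For degree $d$, Minzer and Zheng~\cite{MZ} gave a tester with $O(\frac1\eps\log^{3d+3}\frac t\eps)$ queries, and~\cite{BKMR} proved a lower bound of order $\log^d t$ for fixed $d$. The strongest previous result is due to Kelman, Meir, and Zheng~\cite{KMZ}, and it covers all finite fields. Over $\F_2$ and for constant $\eps$, they give an upper bound of $(O(\frac{\log t}{d}))^d$ and a lower bound of $(\frac{\log t}{d})^d$. These bounds match for fixed $d$, but they are a factor $2^{\Theta(d)}$ apart in general. The lower bound is trivial for $t\le2^d$.

\subsection{Our results}

\paragraph{Linearity.}
We determine, up to constant factors, both when linearity can be tested and at what cost.

\begin{theorem}\label{thm:lin}
There are constants $c,C>0$ such that the following holds for all $n\ge20$ and $\eps\in(0,\frac14]$. If $t\le c\cdot2^n\min\{\eps^2,1/n\}$, then the query complexity of $t$-online-erasure-resilient $\eps$-testing of linearity is $\Theta(1/\eps+\log t)$. If $t\ge C\cdot2^n\min\{\eps^2,1/n\}$, then no tester exists. The same holds for corruptions and for budget-managing adversaries.
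\end{theorem}

Both the tester and the impossibility result go beyond~\cite{AKM}. Theorem~\ref{thm:lin} is the case $d=1$ of the results below.

\paragraph{Low degree.}
Our upper and lower bounds are governed by the same quantity, the ratio $2^k/D(k)$.

\begin{theorem}\label{thm:upper}
There is a constant $C_0\ge1$ with the following property. Let $\eps\in(0,1)$, and let $k$ be an integer such that
\[
17d/4\le k\le n\qquad\text{and}\qquad 2^k\ge C_0\,t\cdot\max\{D(k),1/\eps^2\}.
\]
Then $\cP$ has a nonadaptive $\eps$-tester that makes $O(D(k)+1/\eps)$ queries and is resilient to $t$ erasures or corruptions per query, even by a budget-managing adversary. Against erasures, it has 1-sided error.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge\max\{4d,20\}$ and $\eps\in(0,\frac14]$. For every integer $k\ge1$, every $t$-online-erasure-resilient $\eps$-tester for $\cP$ makes at least
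\[
\frac{(t+1)D(k)-2^k}{2t}
\]
queries. If $t\ge2^n/(D(n)-1)$, then no such tester exists.
\end{theorem}

Take $t=1$ and $k=2d$, and note that $2D(2d)-2^{2d}=\binom{2d}d$. We see that for constant $\eps$, a single erasure per query almost squares the cost of testing.

\begin{corollary}\label{cor:one}
For $n$ and $\eps$ as in Theorem~\ref{thm:lower} and all $t\ge1$, every $t$-online-erasure-resilient $\eps$-tester for $\cP$ makes at least $\frac12\binom{2d}{d}=\Omega(4^d/\sqrt d)$ queries.
\end{corollary}

\paragraph{Tightness.}
The two theorems determine the range of $t$ in which testing is possible.

\begin{theorem}\label{thm:range}
Let $n\ge\max\{17d/4,20\}$ and $\eps\in(0,\frac14]$, and put $t^*=2^n\min\{\eps^2,1/D(n)\}$. Then $\cP$ has a $t$-online-erasure-resilient $\eps$-tester if $t\le t^*/C_0$, and has none if $t\ge32t^*$.
\end{theorem}

They also determine the query complexity in most of this range. Let $k_0=k_0(d,t)$ be the least $k\ge0$ such that $2^k\ge tD(k)$, and let $D_0=D(k_0)$.

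\begin{theorem}\label{thm:query}
In the setting of Theorem~\ref{thm:range}, suppose that $2^d\le t\le t^*/C_0$. The query complexity of $t$-online-erasure-resilient $\eps$-testing of $\cP$ is
\[
\Omega(1/\eps+D_0)\qquad\text{and}\qquad O(1/\eps+D_0L^{\theta}),
\]
where $L=\max\{1,1/(\eps^2D_0)\}$ and $\theta=\min\{2/5,\,2d/k_0\}$. It is $\Theta(1/\eps+D_0)$ in each of the following cases:
\[
\text{\rm(i) }\ \eps\ge D_0^{-1/2};\qquad
\text{\rm(ii) }\ \eps\le D_0^{-3};\qquad
\text{\rm(iii) }\ d^2\log(k_0+1)\le k_0.
\]
\end{theorem}

In particular, the query complexity is $\Theta(D_0)$ for constant $\eps$. For example, if $t=2^d$ and $d$ is large, then $k_0\approx4.4d$ and $D_0\approx2^{3.4d}$. Theorems~\ref{thm:range} and~\ref{thm:query} hold for the stronger adversaries as well.

\subsection{The ideas behind our proofs}

\paragraph{Testing with many manipulated answers.}
Like the testers of~\cite{MZ,KMZ}, ours chooses a random $k$-dimensional subspace and queries $Q$ random points in it. The analyses in~\cite{BKMR,AKM,KMZ} arrange that the tester is unlikely to meet even one manipulated value. For $Q$ random points of a subspace, this requires $tQ^2=O(2^k)$. We allow $tQ=\Theta(2^k)$, so a constant fraction of the answers can be manipulated. That is far more than the minimum distance $2^{-d}$ between polynomials of degree $d$.

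We use the fact that early answers are more reliable than late ones. The tester accepts if some polynomial explains \emph{every prefix} of the answers, with an error allowance that grows quadratically in the length of the prefix. Consider a polynomial at distance $\delta$ from $f$. The adversary needs about $\delta2^k/t$ rounds to hide the disagreement, and by then the polynomial has contradicted about $\delta^22^k/t$ answers. So a union bound succeeds if there are only $\exp(O(\delta^2D(k)))$ polynomials at distance about $\delta$. This is the case when $k\ge17d/4$. It also lets us take $Q=O(D(k))$ for constant $\eps$, where a union bound based on the minimum distance would need $2^dD(k)$ samples.

\paragraph{The lower bound as a two-player game.}
A tester learns nothing about a random polynomial until it obtains a value that is determined by the values it already holds. The adversary of~\cite{KRV,BKMR,KMZ} erases all determined points after every query. It can afford this while there are at most $t$ of them, that is, for about $D(\log t)$ queries. Over $Q$ queries the adversary has $tQ$ erasures, but it cannot save them up, and one query can determine a huge number of points. To use its whole budget, it must erase points before they become determined.

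We view this as a Maker--Breaker game in which the tester tries to claim a dependent set in a matroid. (The link between online testing and Maker--Breaker games was pointed out in~\cite{BKMR}.) Games on matroids go back to Lehman~\cite{Lehman}, and the biased game of claiming a dependent set was solved by Bednarska and Pikhurko~\cite{BP}. In our matroid the tester eventually wins unless $t$ is very large, so the question is for how long it can be held off. We show that it is enough for the adversary to keep all sets \emph{of low rank} sparse, and that $t$ erasures per move suffice for this.

\subsection{Conclusions and open questions}

Our results settle linearity for all $t$, up to constant factors. For growing degree, they do not give the query complexity for every choice of parameters. We leave the following questions open.
\begin{itemize}
\item Outside cases (i)--(iii), the bounds in Theorem~\ref{thm:query} are $\Omega(M)$ and $O(M^{1+\theta})$, where $M=1/\eps+D_0$. The gap comes from the condition $2^k=\Omega(t/\eps^2)$ in Theorem~\ref{thm:upper}. Is that theorem, with the least admissible $k$, optimal for all $\eps$?
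\item For $t=1$, constant $\eps$ and large $n$, Corollary~\ref{cor:one} and Theorem~\ref{thm:upper} place the query complexity between $\Omega(4^d/\sqrt d)$ and $O(10.2^d)$. What is it for $t<2^d$? What is the threshold for $t$ when $n<17d/4$?
\item Against erasures, our tester can be run in polynomial time. Against corruptions, it searches over all polynomials on a subspace. Can this search be avoided?
\end{itemize}

\section{An online-erasure-resilient low-degree tester}\label{sec:upper}

This section contains the proof of Theorem~\ref{thm:upper}. The \emph{weight} of a function is its distance from $0$. Recall that a nonzero polynomial of degree at most $d$ has weight at least $2^{-d}$, and that its values on any $(d+1)$-dimensional affine subspace sum to $0$. Since $\binom{k-1}{i-1}=\frac ik\binom ki$, we have
\begin{equation}\label{eq:binom}
\binom{k-1}{\le d-1}\le\frac dk\binom{k}{\le d}.
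\end{equation}
We also use that $D(k)\ge(k/d)^d\ge4^d$ for $k\ge4d$. The only result on testing that we need is the following.

\begin{theorem}[{\cite[Theorem 1]{BKSSZ}}]\label{thm:bkssz}
There is a constant $\eps_1\in(0,1]$ such that the following holds for all $n>d$. If $f\colon\F_2^n\to\F_2$ is $\delta$-far from $\cP_d$, then the values of $f$ on a uniformly random $(d+1)$-dimensional affine subspace sum to $1$ with probability at least $\min\{2^d\delta,\eps_1\}$.
\end{theorem}

For a linear subspace $V$, let $\cP|_V$ be the set of restrictions to $V$ of members of $\cP$. Put
\[
\eta=\min\{\eps,\eps_12^{-d}\}/256 .
\]
The analysis rests on two structural lemmas. The first says that a random restriction stays far from the property.

\begin{lemma}\label{lem:restrict}
Suppose $f$ is $\eps$-far from $\cP$, and let $k\le n$ satisfy $2^k\ge\eta^{-2}$. Let $V$ be a uniformly random $k$-dimensional linear subspace of $\F_2^n$. Then $f|_V$ is $\eta$-far from $\cP|_V$ with probability at least $3/4$.
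\end{lemma}

The second bounds the number of polynomials of low weight. Estimates of this kind are due to Kaufman, Lovett, and Porat~\cite{KLP} and were refined in~\cite{ASW,SS}. We derive the form we need by their method.

\begin{lemma}\label{lem:light}
There is a constant $c_1\ge16$ such that the following holds for all $k\ge17d/4$ and all integers $j$. The number $A_j$ of polynomials on $\F_2^k$ of degree at most $d$ and weight at most $2^{-j}$ satisfies $\log A_j\le c_14^{-j}D(k)$.
\end{lemma}

The tester is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{A Low-Degree Tester Resilient to Online Erasures and Corruptions}\label{alg:main}
\begin{algorithmic}[1]
\Require $\eps$, $t$, $d$, a dimension $k$, and online access to $f\colon\F_2^n\to\F_2$.
\State Let $B=128c_1$ and $Q=\lceil B\max\{D(k),1/\eta\}\rceil$.
\State Choose a uniformly random $k$-dimensional linear subspace $V\subseteq\F_2^n$.
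\ForAll{$i\in[Q]$}
\State Draw a uniform $x_i\in V$ with fresh coins, query it, and call the answer $a_i$.
\EndFor
\State For $g\in\cP|_V$ and $m\in[Q]$, let $Z_g(m)$ be the number of $i\le m$ with $a_i\notin\{g(x_i),\perp\}$.
\State \textbf{Accept} if some $g\in\cP|_V$ has $Z_g(m)\le4tm^2/2^k$ for all $m\in[Q]$. Otherwise, \textbf{reject}.\label{step:decide}
\end{algorithmic}
\end{algorithm}

If the adversary can only erase, the allowance $4tm^2/2^k$ may be replaced by $0$. This keeps the error 1-sided and can only improve soundness. Step~\ref{step:decide} then amounts to solving a linear system.

\subsection{Proof of Lemma~\ref{lem:restrict}}

\begin{proof}
Suppose first that $f$ is at distance less than $16\eta$ from some $p\in\cP_d$. As $16\eta<\eps$, we have $p\notin\cP$. So $\cP=\cP_d^0$ and $p(0)=1$, and $p|_V$ is $2^{-d}$-far from $\cP|_V$. A random nonzero point of $V$ is a uniformly random nonzero point of $\F_2^n$. Hence the expected distance between $f|_V$ and $p|_V$ is at most $16\eta+2^{-k}\le17\eta\le2^{-d}/8$. By Markov's inequality, this distance is at most $2^{-d-1}$ with probability at least $3/4$. In that event, $f|_V$ is $2^{-d-1}$-far from $\cP|_V$, and $2^{-d-1}\ge\eta$.

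Now suppose that $f$ is $16\eta$-far from $\cP_d$. By a \emph{flat} we mean a $(d+1)$-dimensional affine subspace that avoids the origin. A flat is \emph{violating} if the values of $f$ on it sum to $1$. A random $(d+1)$-dimensional affine subspace contains the origin with probability $2^{d+1-n}\le2^{d+3}\eta$. By Theorem~\ref{thm:bkssz}, the fraction $\rho$ of flats that are violating therefore satisfies
\[
\rho\ge2^{d+4}\eta-2^{d+3}\eta=2^{d+3}\eta .
\]
Let $X$ be the fraction of flats inside $V$ that are violating. Then $\E[X]=\rho$.

We bound the variance of $X$. Every flat has a linear span of dimension $d+2$. Call two flats \emph{skew} if their spans meet only in $0$. Fix a flat in a space of dimension $\ell\ge k$. By a union bound over the nonzero points of its span, a random flat of that space fails to be skew to it with probability at most
\[
\frac{(2^{d+2}-1)^2}{2^\ell-1}\le\beta,\qquad\text{where }\ \beta=2^{2d+4-k}\le2^{2d+4}\eta^2\le\tfrac12 .
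\]
Now $\E[X^2]$ is the probability that two flats $F,F'$, drawn independently from the flats inside $V$, are both violating. The probability that $F$ is violating and $F'$ is not skew to it is at most $\rho\beta$. Conditioned on being skew, $(F,F')$ is a uniformly random skew pair in $\F_2^n$, because $\mathrm{GL}_n(\F_2)$ acts transitively on skew pairs. At least a $1-\beta$ fraction of all pairs of flats in $\F_2^n$ are skew. So under this conditioning, both flats are violating with probability at most $\rho^2/(1-\beta)$. It follows that
\[
\mathrm{Var}[X]\le\rho\beta+\frac{\rho^2}{1-\beta}-\rho^2\le3\rho\beta .
\]
Chebyshev's inequality gives $\Pr[X<\rho/2]\le12\beta/\rho\le24\cdot2^d\eta<1/4$.

Finally, let $f|_V$ be at distance $\delta$ from a polynomial of degree at most $d$. Every violating flat inside $V$ contains a point where the two differ. Each nonzero point of $V$ lies in a $2^{d+1}/(2^k-1)$ fraction of the flats inside $V$. Thus $X\le2^{d+2}\delta$. If $X\ge\rho/2\ge2^{d+2}\eta$, then $\delta\ge\eta$.
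\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}

\begin{proof}
Write $D=D(k)$. For $j\le2$, the bound follows from $\log A_j\le D$. For $j>d$, we have $A_j=1$. So let $3\le j\le d$, and put $h=j-2$. For $y=(y_1,\dots,y_h)\in(\F_2^k)^h$, consider the derivative
\[
\Delta_yp(x)=\sum_{I\subseteq[h]}p\Big(x+\sum_{i\in I}y_i\Big).
\]
Let $\Lambda_h$ be the number of functions of the form $\Delta_yp$ with $\deg p\le d$. If the $y_i$ are linearly dependent, then $\Delta_yp=0$. Otherwise, in a basis that starts with $y_1,\dots,y_h$, the function $\Delta_yp$ is a polynomial of degree at most $d-h$ in the last $k-h$ coordinates. Hence $\log\Lambda_h\le hk+\binom{k-h}{\le d-h}$. By~\eqref{eq:binom}, the second term is at most $(4/17)^hD$. Since $D\ge\binom kh\ge\frac kh(17/4)^{h-1}$, the first term is at most $5h^2(4/17)^hD$. Therefore,
\[
\log\Lambda_h\le6h^2(4/17)^hD .
\]

Let $p$ have degree at most $d$ and weight at most $2^{-j}$. Fix $x$ and choose $y$ uniformly. Every term of $\Delta_yp(x)$ with $I\ne\emptyset$ is the value of $p$ at a uniform point, so $\Pr[\Delta_yp(x)\ne p(x)]\le2^{h-j}=1/4$. By Hoeffding's inequality, the majority of $8(j+2)$ independent derivatives differs from $p$ at $x$ with probability at most $e^{-(j+2)}$. Hence some majority of $8(j+2)$ derivatives is within distance $2^{-j-2}$ of $p$. Assign one such function to $p$.

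Two polynomials that are assigned the same function differ by a polynomial of weight at most $2^{-j-1}$. So each function is assigned to at most $A_{j+1}$ polynomials, and $A_j\le A_{j+1}\Lambda_h^{8(h+4)}$. Iterating until we reach $A_{d+1}=1$, we get
\[
\log A_j\le\sum_{h\ge j-2}48h^2(h+4)\Big(\frac4{17}\Big)^hD
\le4^{2-j}D\sum_{h\ge1}48h^2(h+4)\Big(\frac{16}{17}\Big)^h .
\]
The last series converges, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Write $N=2^k$ and $D=D(k)$, and let $C_0=32B(256/\eps_1)^2$. Since $D\ge4^d$, the hypothesis on $k$ gives
\begin{equation}\label{eq:size}
N\ge32Bt\max\{D,\eta^{-2}\}.
\end{equation}
Algorithm~\ref{alg:main} is nonadaptive and makes $O(D+1/\eps+2^d)=O(D+1/\eps)$ queries. Fix an adversary, and condition on $V$. Given everything that happened before the $i$-th query, $x_i$ is uniform in $V$, and at most $(i-1)t$ values have been manipulated.

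\medskip\noindent\emph{Completeness.}
Let $f\in\cP$, and write $Z(m)$ for $Z_{f|_V}(m)$, with $Z(0)=0$. Against erasures, $Z$ is identically $0$, so the algorithm accepts. Against corruptions, the $m$-th query increases $Z$ with conditional probability at most $(m-1)t/N$. Thus the conditional expectation of $5^{Z(m)-Z(m-1)}$ is at most $e^{4(m-1)t/N}$. It follows that
\[
Y_m=5^{Z(m)}e^{-2tm^2/N}
\]
is a nonnegative supermartingale with $Y_0=1$. If $Z(m)>4tm^2/N$, then $Z(m)\ge1$ and $Y_m\ge(5e^{-1/2})^{Z(m)}>3$. By the maximal inequality for nonnegative supermartingales, the probability that this happens for some $m$ is at most $1/3$.

\medskip\noindent\emph{Soundness.}
Let $f$ be $\eps$-far from $\cP$. By Lemma~\ref{lem:restrict} and~\eqref{eq:size}, $f|_V$ is $\eta$-far from $\cP|_V$ with probability at least $3/4$. Fix such a $V$. For $g\in\cP|_V$, let $\delta_g$ be the distance between $g$ and $f|_V$. We say that $g$ \emph{survives} if it satisfies the condition in Step~\ref{step:decide}.

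\begin{claim}\label{clm:survive}
If $\delta_g\ge\delta$ and $1\le m\le\min\{Q,\delta N/(16t)\}$, then $g$ survives with probability at most $e^{-\delta m/4}$.
\end{claim}
\begin{proof}
Each of the first $m$ queries increases $Z_g$ with conditional probability at least $\delta-mt/N\ge15\delta/16$. Hence $\E[2^{-Z_g(m)}]\le e^{-15\delta m/32}$. If $g$ survives, then $Z_g(m)\le4tm^2/N\le\delta m/4$. By Markov's inequality, this has probability at most $2^{\delta m/4}e^{-15\delta m/32}\le e^{-\delta m/4}$.
\end{proof}

For $j\in[d+1]$, let $\cG_j$ be the set of $g\in\cP|_V$ with $2^{-j}\le\delta_g\le2^{1-j}$. Any two members of $\cG_j$ differ by a polynomial of weight at most $2^{2-j}$. By Lemma~\ref{lem:light},
\[
|\cG_j|\le A_{j-2}\le\exp(B4^{-j}D/8).
\]
Apply Claim~\ref{clm:survive} with $\delta=2^{-j}$ and $m=\lceil B2^{-j}D\rceil$. This is allowed, since $m\le Q$ and, by~\eqref{eq:size}, $m\le2B2^{-j}D\le\delta N/(16t)$. Each member of $\cG_j$ thus survives with probability at most $\exp(-B4^{-j}D/4)$. Using $D\ge4^d$, the probability that a member of some $\cG_j$ survives is at most
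\[
\sum_{j=1}^{d+1}\exp(-B4^{-j}D/8)\le\sum_{i\ge0}\exp(-B4^i/32)<0.01 .
\]
Every remaining $g$ has $\delta_g<2^{-d-1}$, so there is at most one. For it, apply Claim~\ref{clm:survive} with $\delta=\eta$ and $m=\lceil B/\eta\rceil$, which is again allowed by~\eqref{eq:size}. It survives with probability at most $e^{-B/4}<0.01$. In total, the algorithm accepts with probability at most $1/4+0.02<1/3$.
\end{proof}

\section{A lower bound for online-erasure-resilient low-degree testing}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Let $U=\F_2^n\setminus\{0\}$. For $x\in U$, let $v(x)$ be the vector of values at $x$ of all multilinear monomials of degree between $1$ and $d$. For $T\subseteq U$, let $r(T)$ be the rank of $\{v(x):x\in T\}$. We call $T$ \emph{independent} if $r(T)=|T|$.

The first ingredient says that sets of low rank are small. It follows from Wei's determination of the generalized Hamming weights of Reed--Muller codes~\cite{Wei}; see also~\cite{KS,BHL}. We include a short proof.

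\begin{lemma}\label{lem:rank}
For all $k\ge1$ and $T\subseteq U$,
\[
r(T)\ge\min\{|T|,2^k-1\}\cdot\frac{D(k)-1}{2^k-1}.
\]
\end{lemma}

The second ingredient concerns the following game on $U$. The players alternate, and Maker starts. In each turn, Maker claims one unclaimed point, and Breaker claims at most $t$ unclaimed points. The lemma holds for every matroid, with the same proof. Part (a) is contained in the results of Bednarska and Pikhurko~\cite{BP}, and part (b) is the local version that we need.

\begin{lemma}\label{lem:game}
\begin{enumerate}
\item[\rm(a)] Suppose $|T|\le(t+1)r(T)$ for all $T\subseteq U$. Then Breaker can keep Maker's set independent throughout the game.
\item[\rm(b)] Let $1\le\sigma<t+1$ and $R\ge1$. Suppose $|T|\le\sigma r(T)$ for all $T\subseteq U$ with $r(T)<R$. If $2t(m-1)\le(t+1-\sigma)R$, then Breaker can ensure that Maker's first $m$ points are independent.
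\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a tester that makes at most $Q$ queries, where we may assume $Q\ge1$. The adversary plays as Breaker. A query to an unclaimed point of $U$ is a move of Maker, and the adversary responds by erasing Breaker's points. After any other query, it does nothing.

Put $R=D(k)-1$ and $\sigma=(2^k-1)/R\ge1$. By Lemma~\ref{lem:rank}, every $T$ with $r(T)<R$ satisfies $|T|\le\sigma r(T)$. Suppose that $Q$ is smaller than the bound in the theorem. Then
\[
0\le2t(Q-1)<(t+1)D(k)-2^k-t=(t+1-\sigma)R ,
\]
so Lemma~\ref{lem:game}(b) applies with $m=Q$. Suppose instead that $t\ge2^n/(D(n)-1)$. Then Lemma~\ref{lem:rank} with $k=n$ shows that Lemma~\ref{lem:game}(a) applies, whatever $Q$ is. In both cases, the nonzero points whose values the tester obtains form an independent set.

Let $\mathcal D^+$ be the uniform distribution on $\cP_d^0\subseteq\cP$. Let $\mathcal D^-$ be the uniform distribution on all functions with $f(0)=0$. A function drawn from $\mathcal D^+$ has the form $f(x)=\langle c,v(x)\rangle$ for a uniform vector $c$. So under both distributions, the answer to each move of Maker is a uniform bit, independent of the earlier answers. All other answers are determined by the history: they are $\perp$, a repeated value, or $f(0)=0$. Hence the tester accepts with the same probability under $\mathcal D^+$ and $\mathcal D^-$.

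It remains to check that $f\sim\mathcal D^-$ is far from $\cP$. By Hoeffding's inequality, $f$ is at distance less than $1/4$ from a fixed polynomial with probability at most $2e^{-2^n/8}$. (The factor $2$ accounts for conditioning on $f(0)=0$.) Since $n\ge\max\{4d,20\}$, the same inequality gives $D(n)\le2^ne^{-n/8}\le2^n/12$. By a union bound, $f$ fails to be $\frac14$-far from $\cP_d$ with probability at most $2^{1+2^n/12}e^{-2^n/8}<0.01$. The tester must therefore accept with probability at least $2/3$ under $\mathcal D^+$ and at most $1/3+0.01$ under $\mathcal D^-$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rank}}

\begin{proof}
For a nonempty $T\subseteq\F_2^n$ and $d\ge0$, let $h_d(T)$ be the dimension of the space of restrictions to $T$ of polynomials of degree at most $d$. Define $\psi_d\colon[1,\infty)\to\mathbb R$ by setting $\psi_d(2^\ell)=\binom{\ell}{\le d}$ for integers $\ell\ge0$ and interpolating linearly. The slope of $\psi_d$ on $[2^\ell,2^{\ell+1}]$ is $2^{-\ell}\binom{\ell}{\le d-1}$. This is the probability of fewer than $d$ heads in $\ell$ fair coin tosses, so it does not increase with $\ell$. Thus $\psi_d$ is concave and nondecreasing. For $d\ge1$ and $b\ge1$, we have
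\[
\psi_d(2b)=\psi_d(b)+\psi_{d-1}(b).
\]
Indeed, this is Pascal's rule when $b$ is a power of $2$, and both sides are linear between consecutive powers of $2$.

We show by induction on $|T|$ that $h_d(T)\ge\psi_d(|T|)$ for all $d$. Both sides equal $1$ if $|T|=1$ or $d=0$. Otherwise, take an affine function $\lambda$ that is not constant on $T$, and let $T_i=\{x\in T:\lambda(x)=i\}$. Replacing $\lambda$ by $\lambda+1$ if necessary, we may assume that $a=|T_0|$ is at least $b=|T_1|$. Restriction from $T$ to $T_0$ has an image of dimension $h_d(T_0)$. Its kernel contains $\lambda p$ for every $p$ of degree at most $d-1$, and so has dimension at least $h_{d-1}(T_1)$. Hence
\[
h_d(T)\ge\psi_d(a)+\psi_{d-1}(b)=\psi_d(a)+\psi_d(2b)-\psi_d(b)\ge\psi_d(a+b),
\]
where the last step uses concavity and $a\ge b$.

For $T\subseteq U$, we conclude that $r(T)=h_d(T\cup\{0\})-1\ge\psi_d(|T|+1)-1$. The lemma follows because $\psi_d$ is concave and nondecreasing, with $\psi_d(1)=1$ and $\psi_d(2^k)=D(k)$.
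\end{proof}

\subsection{Proof of Lemma~\ref{lem:game}}

\begin{proof}
We treat both parts together, taking $R=\infty$ in part (a). Let $S$ be Maker's current set. A set $T$ of unclaimed points is \emph{low} if $r(S\cup T)<R$. Its \emph{excess} is the integer
\[
e_S(T)=|T|-(t+1)\big(r(S\cup T)-|S|\big).
\]
Since rank is submodular, $e_S$ is supermodular. Breaker maintains the following invariant before each move of Maker:
\begin{center}
$S$ is independent, and every low set has excess at most $0$.
\end{center}
By hypothesis, the invariant holds at the start, when $S=\emptyset$.

Suppose that the invariant holds and Maker claims her $s$-th point $x$, where $s\le m$ in part (b). Let $S'=S\cup\{x\}$. We have $|S|=s-1<R$, because $m-1\le R/2$ in part (b). If $S'$ were dependent, then $\{x\}$ would be a low set of excess $1$. So $S'$ is independent. If $T$ is low after the move, then $T\cup\{x\}$ was low before it, and
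\begin{equation}\label{eq:excess}
e_{S'}(T)=e_S(T\cup\{x\})+t\le t .
\end{equation}
It remains to restore the invariant. In part (b), this is needed only when $s\le m-1$.

\begin{claim}\label{clm:union}
If $T_1$ and $T_2$ are low sets with $e_{S'}(T_1),e_{S'}(T_2)>0$, then $T_1\cup T_2$ is low.
\end{claim}
\begin{proof}
There is nothing to prove in part (a). In part (b), let $\rho_i=r(S'\cup T_i)<R$. The hypothesis, applied to $S'\cup T_i$, gives $|T_i|+s\le\sigma\rho_i$. Therefore,
\[
0<e_{S'}(T_i)\le ts-(t+1-\sigma)\rho_i .
\]
Since $2ts\le2t(m-1)\le(t+1-\sigma)R$, we get $\rho_i<R/2$. Hence $r(S'\cup T_1\cup T_2)\le\rho_1+\rho_2<R$.
\end{proof}

Let $\mu$ be the largest excess of a low set, and suppose that $\mu>0$. Let $T_1$ and $T_2$ be low sets of excess $\mu$. By Claim~\ref{clm:union}, $e_{S'}(T_1\cup T_2)\le\mu$. Supermodularity then gives $e_{S'}(T_1\cap T_2)\ge\mu$, and $T_1\cap T_2$ is low. So the low sets of excess $\mu$ are closed under intersection. Since $e_{S'}(\emptyset)=0$, they all have a point in common. Breaker claims this point.

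This leaves the excess of all remaining sets unchanged, so the largest excess of a low set drops by at least $1$. Breaker repeats the step as long as that excess is positive. By~\eqref{eq:excess}, at most $t$ steps restore the invariant.
\end{proof}

\section{The range of $t$ and the query complexity}

Here we combine Theorems~\ref{thm:upper} and~\ref{thm:lower} to prove the remaining results. We need one more lower bound, which handles small $\eps$. The argument is that of Fischer~\cite{Fischer} and Arora, Kelman, and Meir~\cite{AKM}.

\begin{lemma}\label{lem:eps}
Let $n\ge d+2$ and $\eps\le2^{-d-2}$. If $\cP$ has a $t$-online-erasure-resilient $\eps$-tester with $Q$ queries, then $Q\ge1/(6\eps)$ and $t\le24\eps^22^n$.
\end{lemma}
\begin{proof}
Let $W\subseteq\F_2^n$ be a uniformly random set of size $b=\lceil\eps2^n\rceil\le2^{n-d-2}$. Its indicator $1_W$ is $\eps$-far from $\cP_d$, because nonzero members of $\cP_d$ have weight at least $2^{-d}$. Run the tester on $0$ and on $1_W$ with the same coins. In both runs, let the adversary erase $W$, at the rate of $t$ points per query.

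The two runs coincide unless one of the first $m=\min\{Q,\lceil b/t\rceil\}$ queries lies in $W$. All answers before such a query are $0$, so this event has probability at most $mb/2^n$. Hence $mb/2^n\ge1/3$. If $b=1$, then $m\le1$, and this is impossible since $n\ge3$. So $b\le2\eps2^n$ and $m\ge1/(6\eps)>1$. This gives the bound on $Q$. It also gives $b>t$, and therefore $1/(6\eps)\le\lceil b/t\rceil\le2b/t\le4\eps2^n/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $t\le t^*/C_0$, apply Theorem~\ref{thm:upper} with $k=n$. Now let $t\ge32t^*$. If $16\eps^2\ge1/D(n)$, then $t\ge2^{n+1}/D(n)\ge2^n/(D(n)-1)$, and Theorem~\ref{thm:lower} rules out a tester. Otherwise, $\eps^2<1/(16D(n))\le4^{-d-2}$ and $t\ge32\eps^22^n$, and Lemma~\ref{lem:eps} rules out a tester.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Let $\phi(k)=2^k/D(k)$, so that $k_0$ is the least $k$ with $\phi(k)\ge t$. Pascal's rule and~\eqref{eq:binom} give
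\begin{equation}\label{eq:growth}
D(k)\le D(k+1)\le2D(k)\qquad\text{and}\qquad\Big(1-\frac d{k+1}\Big)D(k+1)\le D(k).
\end{equation}
So $\phi$ is nondecreasing, and $\phi(k+1)\ge\frac43\phi(k)$ for $k\ge3d$.

We first check that $k_0\ge17d/4-O(1)$. Let $H$ be the binary entropy function. As $\frac{17}4H(\frac4{17})>3.34$, the bound $\binom kd\ge2^{kH(d/k)}/(k+1)$ gives $\phi(\lceil17d/4\rceil)=O(d\,2^{0.91d})$. This is less than $2^d\le t$ once $d$ exceeds an absolute constant, and then $k_0>17d/4$. For smaller $d$, there is nothing to check.

\medskip\noindent\emph{Lower bound.}
If $k_0<3d+4$, then $d$, $k_0$ and $D_0$ are all $O(1)$, and the bound $\Omega(D_0)$ is trivial. Otherwise, let $k=k_0-4$. Then $\phi(k)\le(3/4)^3\phi(k_0-1)<t/2$. By Theorem~\ref{thm:lower}, every tester makes at least $D(k)/4\ge D_0/64$ queries. The bound $\Omega(1/\eps)$ follows from Lemma~\ref{lem:eps} when $\eps\le2^{-d-2}$. For larger $\eps$, we have $1/\eps\le4D_0$, because $k_0>d$.

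\medskip\noindent\emph{Upper bound.}
Let $k_1$ be the least integer $k\ge\max\{k_0,17d/4\}$ with $\phi(k)\ge C_0t$. By the growth of $\phi$, we have $k_1\le k_0+O(1)$, and so $D(k_1)=O(D_0)$. Let $k_2=k_1+\lceil\log L\rceil$. Then $\phi(k_2)\ge C_0t$ and $2^{k_2}\ge LC_0tD_0\ge C_0t/\eps^2$. Since $t\le t^*/C_0$, the dimension $\min\{k_2,n\}$ satisfies the hypotheses of Theorem~\ref{thm:upper}. We obtain a tester with $O(1/\eps+D(k_2))$ queries. As $d/k_1\le4/17$, we have
\[
\log\frac1{1-d/k_1}\le\min\Big\{\frac25,\frac{2d}{k_1}\Big\}\le\theta .
\]
By~\eqref{eq:growth}, $D(k_2)\le D(k_1)2^{\theta\lceil\log L\rceil}=O(D_0L^\theta)$.

\medskip\noindent\emph{The three cases.}
In case (i), $L=1$. In case (ii), $D_0L^\theta\le D_0^{3/5}\eps^{-4/5}\le1/\eps$. If (ii) fails, then $L\le D_0^5\le(k_0+1)^{5d}$, so (iii) gives $L^\theta\le2^{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
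Take $d=1$ and $\cP=\cP_1^0$, so that $D(k)=k+1$. The impossibility result follows from Theorem~\ref{thm:range}. For $t\ge2$, we have $k_0=\Theta(\log t)$ and $\log(k_0+1)\le k_0$, so case (iii) of Theorem~\ref{thm:query} applies. For $t=1$, use the tester for $t=2$, at the cost of halving $c$. The matching bound $\Omega(1/\eps)$ comes from Lemma~\ref{lem:eps} when $\eps\le1/8$, and is trivial otherwise.
\end{proof}

\end{document}
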